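\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A characterization of Sobolev functions with a compact symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact group $G\subset O(d)$, every integer $k\geq0$ and all $1\leq p\leq\infty$, we identify the $G$-invariant part of $W^{k,p}$ with a weighted Sobolev space on the orbit space. We determine exactly when the $k$-th covariant derivative of the profile suffices to give an equivalent norm. For polar groups we also obtain a pointwise description of all derivatives, which contains Ostermann's characterization of radial Sobolev spaces as the case $G=SO(d)$.
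\end{abstract}

\maketitle

\section{Introduction}

Let $\BB^d_r\subset\RR^d$ be the open ball of radius $r$ about the origin, with $\BB^d_\infty=\RR^d$. For an integer $k\geq0$ and $1\leq p\leq\infty$, the Sobolev space $W^{k,p}(\BB^d_r)$ is defined by weak derivatives and carries the norm $\sum_{n\leq k}\|\nabla^n\varphi\|_{L^p(\BB^d_r)}$. Given a compact group $G\subset O(d)$, we write $W^{k,p}_G(\BB^d_r)$ for the subspace of $G$-invariant functions. Such functions depend on fewer variables, and one would like to express their norms in these variables.

For radial functions $\varphi(x)=f(|x|)$ with $d\geq2$, W. Sickel, L. Skrzypczak and J. Vyb\'iral \cite{SSV} treated the orders one and two, the even orders for $1<p<\infty$, and the spaces $C^k$. They also described Besov and Lizorkin--Triebel spaces. D. G. de Figueiredo, E. M. dos Santos and O. H. Miyagaki \cite{FSM} showed that the derivatives $f^{(j)}$ with the weight $\rho^{d-1}$ describe the radial space if $k-d/p<1$. All orders were settled by M. Ostermann \cite{O}. Using a formula of R. Lyons and K. Zumbrun \cite{LZ}, he proved for $p,r<\infty$ that
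\begin{equation}\label{Ost}
\|\varphi\|_{W^{k,p}(\BB^d_r)}\simeq\sum_{j=0}^k\|\rho^jD^jf\|_{L^p((0,r),\rho^{d-1}\dd\rho)}\,,\qquad D=\rho^{-1}\pd_\rho\,.
\end{equation}
Recently, Z. Mihula and J. Vyb\'iral \cite{MV} found an exact formula for $|\nabla^k\varphi|^2$ as a positive combination of the squares of $(D^jf)^{(k-2j)}$. For spherically symmetric manifolds, see \cite{OLP}.

Less is known for other groups. Smooth invariant functions are described by the theorem of G. Schwarz \cite{S}. The $C^k$ and H\"older regularity of functions of the eigenvalues of a symmetric matrix was studied in \cite{B,Sy,GHR}, and traces of block-radial Besov and Sobolev spaces in \cite{DS}. We are not aware of a counterpart of \eqref{Ost} for a general compact group. The present paper provides one.

\subsection{Characterization of invariant Sobolev norms}
Let $\fg$ be the Lie algebra of $G$ and let $\nu_x=(\fg x)^\perp$ be the normal space at $x$ of the orbit $Gx$. The \emph{regular points}, whose orbits have maximal dimension, form the complement $\cR$ of a proper algebraic set. The quotient $X=\cR/G$ is a Riemannian orbifold. We put $X_r=(\cR\cap\BB^d_r)/G$ and equip it with the image $\mu$ of Lebesgue measure. The density of $\mu$ is the volume $\delta$ of the orbits.

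An invariant function $\varphi$ induces a function $f$ on $X$, its \emph{profile}. Local regularity on $X$ is understood in orbifold charts, so $f\in W^{k,p}_\loc(X)$ means the same as $\varphi\in W^{k,p}_\loc(\cR)$. Let $\nabla_X^nf$ be the symmetrized $n$-th covariant derivative, and let $\Delta_\mu=\Delta_X+\nabla_X\log\delta\cdot\nabla_X$ be the weighted Laplace operator. Lines orthogonal to the orbits project to geodesics, and $\Delta_\mu f$ is the profile of $\Delta\varphi$. Therefore
\begin{equation}\label{dictionary}
|\nabla_X^n\Delta_\mu^jf|(Gx)=|\nabla^n\Delta^j\varphi(x)|_x\,,
\end{equation}
where $|T|_x$ is the norm of the restriction of a tensor $T$ to $\nu_x$.

We call $x$ a \emph{wall point of codimension $c\geq2$} if there is an orthogonal splitting $\nu_x=V'\oplus U'$ with $\dim U'=c$, such that the identity component of the isotropy group $G_x$ acts trivially on $V'$ and transitively on the unit sphere of $U'$. Let $\cC(G)\subset\{2,\dots,d\}$ be the set of codimensions that occur.

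\begin{theorem}\label{THMnorm}
Let $G\subset O(d)$ be compact, $k\geq0$ an integer, $1\leq p\leq\infty$ and $0<r<\infty$.
\begin{enumerate}
\item For all $\varphi\in W^{k,p}_G(\BB^d_r)$ with profile $f$,
\[
\|\varphi\|_{W^{k,p}(\BB^d_r)}\simeq\|f\|_{L^p(X_r,\mu)}+\sum_{0\leq2j\leq k}\|\nabla_X^{k-2j}\Delta_\mu^jf\|_{L^p(X_r,\mu)}\,,
\]
and for all compactly supported $\varphi\in W^{k,p}_G(\RR^d)$,
\[
\|\nabla^k\varphi\|_{L^p(\RR^d)}\simeq\sum_{0\leq2j\leq k}\|\nabla_X^{k-2j}\Delta_\mu^jf\|_{L^p(X,\mu)}\,.
\]
\item In either equivalence, the terms with $j\geq1$ can be omitted if and only if
\begin{equation}\label{N}
p=\infty\qquad\text{or}\qquad k-\frac cp\notin\{1,3,5,\dots\}\quad\text{for all }c\in\cC(G)\,.
\end{equation}
\end{enumerate}
\end{theorem}

For $1<p<\infty$, the homogeneous equivalence in the first part also follows from Calder\'on--Zygmund theory, as in \cite{SSV}. That argument gives neither the endpoints nor the second part. The second part says that $\|\nabla^k\varphi\|_{L^p}\simeq\|\nabla_X^kf\|_{L^p(\mu)}$ apart from finitely many explicit exponents, and that among all singularities of the orbit space only the walls can obstruct this. For example, $\cC(G)$ is empty for the scalar action of $U(1)$ on $\mathbb C^n$, $n\geq2$, and for the diagonal action of $SO(3)$ on $(\RR^3)^n$, $n\geq3$. For radial functions $\cC(G)=\{d\}$. So the norm of \cite{FSM} is equivalent to the Sobolev norm for finite $p$ exactly when $k-d/p$ is not a positive odd integer.

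The spaces in \cite{O,MV} are completions of smooth profiles. We show that finiteness of the norm is all that has to be checked. Let $\mathcal W^{k,p}(X_r)$ consist of all $f\in W^{k,p}_\loc(X_r)$ for which
\[
\|f\|_{\mathcal W^{k,p}(X_r)}=\sum_{n+2j\leq k}\|\nabla_X^n\Delta_\mu^jf\|_{L^p(X_r,\mu)}<\infty\,.
\]
No condition is imposed at the singular orbits.

\begin{theorem}\label{THMspace}
Let $G\subset O(d)$ be compact, $k\geq0$ an integer, $1\leq p\leq\infty$ and $0<r\leq\infty$. Then $\varphi\mapsto f$ is an isomorphism of normed spaces from $W^{k,p}_G(\BB^d_r)$ onto $\mathcal W^{k,p}(X_r)$.
\end{theorem}

\subsection{Application to polar groups}
A connected compact group $G$ is \emph{polar} if some linear subspace $\Sigma$, called a section, meets all orbits and is orthogonal to them. We use the following classical facts \cite{D,PT,H}.
\begin{itemize}
\item[(P1)] The orbits meet $\Sigma$ in the orbits of a finite reflection group $\Gamma$, and $X$ is isometric to an open chamber $C\subset\Sigma$. The reflections in the walls of $C$ generate $\Gamma$.
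\item[(P2)] Write the mirrors of $\Gamma$ as $\ker\alpha$, with unit linear forms $\alpha$ that are positive on $C$. Up to a constant, $\delta=\prod_\alpha\alpha^{m_\alpha}$ with integers $m_\alpha\geq1$. A point of $\Sigma$ on exactly one mirror $\ker\alpha$ is a wall point with $V'=\ker\alpha$ and $c=m_\alpha+1$.
\item[(P3)] For $x_0\in\overline C$, the identity component of $G_{x_0}$ is polar on $\nu_{x_0}$ with section $\Sigma$. Its reflection group is generated by the reflections in the walls of $C$ through $x_0$.
\item[(P4)] Every $\Gamma$-invariant polynomial on $\Sigma$ is the restriction of a $G$-invariant polynomial of the same degree (Chevalley's restriction theorem).
\end{itemize}
The profile is now $f=\varphi|_C$. Let $S$ be the set of those $\alpha$ that define walls of $C$, and let $C_r=C\cap\BB^d_r$. For $\alpha\in S$, let $\pd_\alpha$ be the derivative along the unit vector dual to $\alpha$ and $\nabla_\alpha$ the gradient along $\ker\alpha$. We put
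\[
D_\alpha=\alpha^{-1}\pd_\alpha\,,\qquad N_kf=|\nabla^kf|+\sum_{\alpha\in S}\ \sum_{2\leq2j\leq k}|\nabla^{k-2j}D_\alpha^jf|\,.
\]

\begin{theorem}\label{THMpolar}
Let $\{1\}\neq G\subset O(d)$ be connected, compact and polar, and let $k\geq0$ be an integer.
\begin{enumerate}
\item For all invariant $\varphi\in W^{k,1}_\loc(\cR)$ and almost all $x\in C$,
\[
|\nabla^k\varphi(x)|\simeq N_kf(x)\,,
\]
with constants that depend only on $G$ and $k$.
\item Let $1\leq p<\infty$ and $0<r<\infty$. An invariant function $\varphi$ lies in $W^{k,p}(\BB^d_r)$ if and only if $f\in W^{k,p}_\loc(C_r)$ and the sum below is finite. Moreover,
\[
\|\varphi\|_{W^{k,p}(\BB^d_r)}\simeq\sum_{\alpha\in S}\ \sum_{j+l\leq k}\|\alpha^jD_\alpha^j\nabla_\alpha^lf\|_{L^p(C_r,\delta)}\,.
\]
For invariant $\varphi\in C^\infty_{\mathrm c}(\RR^d)$, the norm $\|\nabla^k\varphi\|_{L^p(\RR^d)}$ is equivalent to the corresponding sum over $j+l=k$ with $r=\infty$.
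\end{enumerate}
\end{theorem}

No term involves two different walls. For $G=SO(d)$, the second part is \eqref{Ost} together with its homogeneous version, and the first part is the formula of \cite{MV} without its explicit constants. The theorem also covers block-radial functions and functions of the eigenvalues $\lambda_1>\dots>\lambda_n$ of a real symmetric matrix. In the latter case $\delta=\prod_{i<j}(\lambda_i-\lambda_j)$, and the operators $D_\alpha$ are $(\lambda_i-\lambda_{i+1})^{-1}(\pd_i-\pd_{i+1})$. Fractional orders and optimal constants are not considered in this paper.

\subsection{Notation}
Functions are real-valued. The complex case follows by taking real and imaginary parts. We regard $\nabla^n\varphi(x)$ as a symmetric $n$-linear form with the Hilbert--Schmidt norm, and write $\tr$ for contraction and $M^*$ for pullback by a linear map $M$. The relation $a\lesssim b$ means that $a$ is at most a constant multiple of $b$, where the constant does not depend on the function or the point under consideration. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

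\section{Invariant functions}

Since we argue by induction on the dimension, we let $G$ be any compact Lie group acting orthogonally on a Euclidean space $V$. Passing to the identity component changes none of $\nu_x$, $\cR$ and $\cC(G)$. We fix $k\geq1$ and, in view of \eqref{dictionary}, put
\[
A_0\varphi(x)=|\nabla^k\varphi(x)|_x\,,\qquad A_1\varphi(x)=\sum_{0\leq2j\leq k}|\nabla^{k-2j}\Delta^j\varphi(x)|_x\,.
\]
The letter $A$ stands for either of them. Clearly $A\varphi\lesssim|\nabla^k\varphi|$.

As $\fg$ acts by skew-symmetric maps, we have $x\in\nu_x$, and $v\in\nu_x$ implies $v\in\nu_{x+tv}$ for all $t$. The space $\nu_x$ meets every orbit, namely at a point where $\langle x,\cdot\rangle$ is maximal on that orbit. If $\varphi$ is invariant and $\Phi=\nabla^j\varphi$, then
\begin{equation}\label{equiv}
\nabla\Phi(x)[Zx]=Z\cdot\Phi(x)\,,\qquad Z\in\fg\,,
\end{equation}
where the dot is the induced action on tensors. In particular, $\nabla\varphi(x)\in\nu_x$.

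When $G$ is connected and acts nontrivially, we write
\[
V=V_0\oplus U\,,\qquad x=(y,u)\,,\qquad\rho=|u|\,,\qquad c=\dim U\geq2\,,
\]
where $V_0$ is the space of fixed vectors and $U=V_0^\perp$. The space $\nu_x$ contains $V_0\oplus\RR u$ and depends only on $u/\rho$. We speak of the \emph{transitive case} if $G$ is transitive on the unit sphere of $U$. Let
\[
Q_0=\{(y,u)\mid y\in(0,1)^{\dim V_0},\ 1<\rho<2\}\,.
\]
The sets $2^n(m+Q_0)$ with $n\in\mathbb Z$ and $m\in\mathbb Z^{\dim V_0}$ are called \emph{boxes}. They tile $V$ up to a null set.

\subsection{Slices and extensions}
Let $x_0\in V$, $K=G_{x_0}$ and $\nu=\nu_{x_0}$. By the slice theorem \cite{Br}, for small $\varepsilon$ the formula $\psi(z)=\varphi(x_0+z)$ identifies invariant functions $\varphi$ on the $\varepsilon$-neighbourhood of $Gx_0$ with $K$-invariant functions $\psi$ on $\{z\in\nu\mid|z|<\varepsilon\}$. It transforms Lebesgue measure into Lebesgue measure with a smooth positive density. Up to equivalence, only finitely many slice representations $(K,\nu)$ occur.

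\begin{lemma}\label{Slice}
For small $\varepsilon$, this identification preserves regular points and local Sobolev regularity. We have $\sum_{j\leq n}|\nabla^j\varphi(x_0+z)|\simeq\sum_{j\leq n}|\nabla^j\psi(z)|$ for each $n$, and
\[
\big||\nabla^k\varphi(x_0+z)|-|\nabla^k\psi(z)|\big|+\big|A\varphi(x_0+z)-A\psi(z)\big|\lesssim|z||\nabla^k\psi(z)|+\sum_{j<k}|\nabla^j\psi(z)|\,,
\]
where $A\psi$ refers to the action of $K$ on $\nu$. Moreover, $\cC(K)\subset\cC(G)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a complement in $\fg$ of the Lie algebra $\mathfrak k$ of $K$, and let $\Pi$ be the orthogonal projection onto $\nu$. The map $(Z,z)\mapsto e^Z(x_0+z)$ on $\mathfrak m\times\nu$ is a diffeomorphism near the origin. Hence $\varphi=\psi\circ\pi$ near $x_0$, where $\pi$ is a submersion with $\pi(x_0+z)=z$ and $\mathrm d\pi(x_0)=\Pi$. This gives the statements on Sobolev regularity and on the sums. By the chain rule, it also shows that $\nabla^k\varphi(x_0+z)-\Pi^*\nabla^k\psi(z)$ is bounded by the right-hand side of the asserted inequality.

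A vector $v+w$ with $v\in\nu$ and $w\in\nu^\perp=\mathfrak mx_0$ lies in $\nu_{x_0+z}$ if and only if
\[
v\perp\mathfrak kz\qquad\text{and}\qquad\langle w,Zx_0\rangle+\langle v+w,Zz\rangle=0\quad\text{for all }Z\in\mathfrak m\,.
\]
For small $z$, the second condition determines $w$ from $v$, and $|w|\lesssim|z||v|$. So $\Pi$ maps $\nu_{x_0+z}$ isomorphically onto the normal space of $Kz$ in $\nu$, with singular values $1+O(|z|)$. As $\tr\Pi^*T=\Pi^*\tr T$, the inequality follows, and regular points correspond to each other. Finally, this isomorphism is equivariant for $G_{x_0+z}=K_z$. Wall points of $K$ can be scaled to be small, so $\cC(K)\subset\cC(G)$.
\end{proof}

\begin{lemma}\label{Extension}
Let $Q$ be a ball about the origin, or let $Q=Q_0$. Every invariant $\varphi\in W^{k,p}(Q)$ has an invariant extension $E\varphi\in W^{k,p}(V)$ with
\[
\|AE\varphi\|_{L^p(V)}+\|E\varphi\|_{W^{k-1,p}(V)}\lesssim\|A\varphi\|_{L^p(Q)}+\|\varphi\|_{W^{k-1,p}(Q)}\,.
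\]
It is supported in a fixed compact invariant set, which is disjoint from $V_0$ if $Q=Q_0$.
\end{lemma}

\begin{proof}
We use the higher-order reflection of Hestenes \cite{He}, followed by an invariant cutoff. For the ball we reflect in the variable $|x|$, and for $Q_0$ successively in $y_1,y_2,\dots$ and $\rho$. In each step, the extension is a linear combination of functions $\varphi\circ\Theta$, where $\Theta$ is an equivariant diffeomorphism that changes one of these variables affinely. The differential $M=\mathrm d\Theta(x)$ is symmetric, preserves $\nu_x=\nu_{\Theta(x)}$, and acts on $\nu_x^\perp$ as a scalar $b$. For a symmetric tensor $T$,
\[
\tr M^*T=M^*\big(b^2\tr T+\langle M^2-b^2,T\rangle\big)\,,
\]
where the last term is a contraction with an element of $\nu_x\otimes\nu_x$. By iteration, $|\tr^jM^*T|_x\lesssim\sum_{i\leq j}|\tr^iT|_x$. The chain rule now bounds $A(\varphi\circ\Theta)$ by a multiple of $(A\varphi+\sum_{j<k}|\nabla^j\varphi|)\circ\Theta$. The cutoff contributes only terms of lower order.
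\end{proof}

\subsection{Functions whose normal derivatives vanish}
The next lemma is the reason why singularities other than walls do not appear in \eqref{N}. Its second step rests on the familiar fact that the focal points of a submanifold along a normal line are real.

\begin{lemma}\label{Liouville}
Let $G$ be connected and act on $U\neq\{0\}$ without nonzero fixed vectors, and not transitively on the unit sphere. Let $i\geq0$ be an integer and let $\psi\in C^i(U\setminus\{0\})$ be invariant and positively homogeneous of degree $i$. If $\psi$ is smooth on $\cR$ and $A_0\psi=0$ there, then $\psi$ is a polynomial.
\end{lemma}

\begin{proof}
The hypotheses imply $\dim\nu_x\geq2$ for all $x$. We first show by induction on $j\leq i$ that
\begin{equation}\label{poly}
\nabla^j\psi\text{ agrees with a polynomial map on }\nu_x\setminus\{0\}\,,\text{ for every }x\in\cR\,.
\end{equation}

\emph{Step 1: $j=0$.} For $x\in\cR$ and $v\in\nu_x$, the $k$-th derivative of $t\mapsto\psi(x+tv)$ vanishes for small $t$. So $\psi|_{\nu_x}$ is a polynomial near $x$, necessarily homogeneous of degree $i$. Thus $\pd_v^{i+1}\psi(x)=0$ whenever $x\in\cR$ and $v\in\nu_x$. If moreover $v\notin\RR x$, the line $x+\RR v$ misses the origin and contains only finitely many points outside $\cR$. On this line $\psi$ is of class $C^i$ and piecewise polynomial of degree at most $i$, so it is a polynomial. Hence $\psi$ agrees with its Taylor polynomial at $x$ on $\nu_x\setminus\RR x$, and by continuity on $\nu_x\setminus\{0\}$.

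\emph{Step 2: from $j$ to $j+1\leq i$.} Put $\Phi=\nabla^j\psi$, fix $x\in\cR$ and $v\in\nu_x\setminus\RR x$, and let $z=x+tv$. By \eqref{poly}, $\Phi(z)$ and $\nabla\Phi(z)[w]$ for $w\in\nu_x$ are polynomials in $t$. Choose a subspace $\mathfrak m\subset\fg$ that $Z\mapsto Zx$ maps isomorphically onto $\fg x$. For $Z\in\mathfrak m$, let $M(Zx)$ be the orthogonal projection of $Zv$ onto $\fg x$. The linear map $M$ on $\fg x$ is symmetric, because
\[
\langle Zv,Yx\rangle-\langle Yv,Zx\rangle=-\langle v,[Z,Y]x\rangle=0\,.
\]
Let $Zx$ be an eigenvector with eigenvalue $\kappa\in\RR$. Then $Zz=(1+t\kappa)Zx+tw$ with a fixed $w\in\nu_x$, and \eqref{equiv} gives
\[
(1+t\kappa)\,\nabla\Phi(z)[Zx]=Z\cdot\Phi(z)-t\,\nabla\Phi(z)[w]\,.
\]
The right-hand side is a polynomial in $t$, and $\nabla\Phi(z)$ is continuous for all real $t$. So this polynomial is divisible by $1+t\kappa$. The eigenvectors span $\fg x$, and therefore $\nabla\Phi(x+tv)$ is a polynomial in $t$. By homogeneity, its degree is at most $i-j-1$. Since $\nabla\Phi$ is smooth near $x$, comparison with its Taylor polynomial as in Step 1 proves \eqref{poly} for $j+1$.

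\emph{Step 3.} Let $m=\lfloor i/2\rfloor$ and $h=\Delta^m\psi$, and fix $x\in\cR$. We claim that $h$ is constant. If $i$ is even, $h$ is homogeneous of degree $0$, so it is constant on $\nu_x\setminus\{0\}$ by \eqref{poly}. This suffices, since $\nu_x$ meets every orbit.

If $i$ is odd, the same reasoning shows that $\nabla h$ equals a constant $e\in\nu_x$ on $\nu_x\setminus\{0\}$, and that $|\nabla h|=|e|$ everywhere. Thus $h=\langle e,\cdot\rangle$ on $\nu_x$, and $h$ has Lipschitz constant $|e|$ on $U$. For $g\in G$ we get
\[
2|e|^2=h(ge)-h(-e)\leq|e|\,|ge+e|\,,
\]
which forces $ge=e$. Hence $e=0$ and $h=0$.

The derivatives of $\psi$ up to order $i$ are bounded near the origin, so $\Delta^m\psi$ is constant on all of $U$ in the sense of distributions. By elliptic regularity $\psi$ is smooth at the origin. Being homogeneous, it is a polynomial.
\end{proof}

\begin{lemma}\label{Kernel}
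Let $G$ be connected and act nontrivially. Let $\psi\in W^{k,p}(Q_0)$ be invariant with $A_0\psi=0$ almost everywhere. Then
\begin{equation}\label{expansion}
\psi(y,u)=\sum_{|\gamma|+i<k}y^\gamma\psi_{\gamma,i}(u)\,,
\end{equation}
where $\psi_{\gamma,i}$ is invariant and positively homogeneous of degree $i$.
\begin{enumerate}
\item In the nontransitive case, $\psi_{\gamma,i}$ is a polynomial whenever $i\leq k-c/p$.
\item If $A_1\psi=0$ almost everywhere, then all $\psi_{\gamma,i}$ are polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cR$, the equation $A_0\psi=0$ and \eqref{equiv} express $\nabla^k\psi$ linearly through $\nabla^{k-1}\psi$, with smooth coefficients. By bootstrapping, $\psi$ is smooth on $Q_0\cap\cR$. For a regular unit vector $\theta\in U$, all $k$-th derivatives of $(y,\rho)\mapsto\psi(y,\rho\theta)$ vanish. This gives \eqref{expansion}.

Apply polynomial interpolation to $(y,t)\mapsto\psi(y,tu)$. For $|u|$ near $3/2$, it shows that $\psi_{\gamma,i}(u)$ is a fixed linear combination of finitely many $\psi(y_l,t_lu)$. The nodes can be chosen such that $t_l$ is close to $1$ and $\psi(y_l,\cdot)$ is of class $W^{k,p}$. Hence $\psi_{\gamma,i}\in W^{k,p}_\loc(U\setminus\{0\})$. At regular points it is smooth and satisfies $A_0\psi_{\gamma,i}=0$. If $\psi$ is smooth, then $\psi_{\gamma,i}$ is smooth on $U\setminus\{0\}$.

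(1) The slices in $U$ at nonzero points have dimension at most $c-1$, and $k-(c-1)/p>i$. Sobolev embedding on these slices gives $\psi_{\gamma,i}\in C^i(U\setminus\{0\})$, and Lemma \ref{Liouville} applies.

(2) Either $\Delta^{k/2}\psi=0$ or $\nabla\Delta^{(k-1)/2}\psi=0$, because gradients of invariant functions lie in $\nu_x$. So $\psi$ is smooth, and Lemma \ref{Liouville} settles the nontransitive case. In the transitive case, $A_1\psi=0$ implies that $\Delta^j\psi$ is a polynomial in $(y,\rho)$ whenever $2j\leq k$. Suppose that an odd power of $\rho$ occurs in $\psi$, and let $a(y)\rho^i$ be the lowest such term. Take $j=(i+1)/2\leq k/2$. Since $\Delta_u\rho^n=n(n+c-2)\rho^{n-2}$, the coefficient of $\rho^{-1}$ in $\Delta^j\psi$ is a positive multiple of $a(y)$. This is a contradiction, so only even powers of $\rho$ occur.
\end{proof}

\subsection{Polynomials near a mirror}
The following lemma plays the role of the inversion formula in \cite[Lemma 2.3]{O}.

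\begin{lemma}\label{Odd}
Let $P=\sum a_{\gamma,i}y^\gamma\rho^i$ be a polynomial of degree less than $k$ in $(y,\rho)\in\RR^n\times\RR$, and let $D=\rho^{-1}\pd_\rho$. Then, uniformly for $\rho_0>0$,
\[
\sum_\gamma\sum_{i\text{ odd}}|a_{\gamma,i}|\,\rho_0^{|\gamma|+i-k}\lesssim\sum_{2\leq2j\leq k}|\nabla^{k-2j}D^jP(0,\rho_0)|\,.
\]
\end{lemma}

\begin{proof}
By scaling, let $\rho_0=1$. Fix $\gamma$ and put $l=k-|\gamma|$. For $2\leq2j\leq l$,
\[
\pd_y^\gamma\pd_\rho^{l-2j}D^jP(0,1)=\gamma!\sum_{i<l}a_{\gamma,i}\;i(i-2)\cdots(i-2j+2)\;\pd_\rho^{l-2j}\rho^{i-2j}\big|_{\rho=1}\,.
\]
The coefficient of $a_{\gamma,i}$ vanishes if $i\geq2j$ or if $i$ is even, and it is nonzero for $i=2j-1$. So this is an invertible triangular system for the $a_{\gamma,i}$ with $i$ odd.
\end{proof}

\section{Hardy-type inequalities}

Let $G$ be connected and act nontrivially. For $0\leq i<k$ we define
\[
R_i\varphi=\rho^{i-k}\sum_{l=0}^{k-1-i}\frac{(-\rho)^l}{l!}\,\pd_\rho^{i+l}\varphi\,.
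\]
By Taylor's formula, a function of the form \eqref{expansion} satisfies
\begin{equation}\label{Ri}
R_i\psi=i!\,\rho^{-k}\sum_\gamma y^\gamma\psi_{\gamma,i}(u)\,.
\end{equation}

\begin{lemma}\label{Hardy}
Let $0\leq i<k$. Suppose that $i>k-c/p$, or that we are in the transitive case and $i<k-c/p$ is odd. Then $\|R_i\varphi\|_{L^p(V)}\lesssim\|A_0\varphi\|_{L^p(V)}$ for all compactly supported invariant $\varphi\in W^{k,p}(V)$.
\end{lemma}

\begin{proof}
If $p<\infty$ we may assume by radial mollification that $\varphi$ is smooth. If $p=\infty$, then $\nabla^{k-1}\varphi$ is Lipschitz. Put $n=k-i$ and consider $g=\rho^nR_i\varphi$ on a ray $\rho\mapsto(y,\rho\theta)$. The sum for $g'$ telescopes to
\[
g'=\frac{(-\rho)^{n-1}}{(n-1)!}\,\pd_\rho^k\varphi\,.
\]
The classical Hardy inequality
\[
\|\rho^{-n}g\|_{L^p(\rho^{c-1}\dd\rho)}\leq|n-c/p|^{-1}\|\rho^{1-n}g'\|_{L^p(\rho^{c-1}\dd\rho)}
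\]
holds if $n<c/p$ and $g$ vanishes for large $\rho$, or if $n>c/p$ and $g(0)=0$. The first alternative covers the first case. In the second case $\varphi$ is even in $u$, so $g(0)=\pd_\rho^i\varphi(y,0)=0$. We integrate over $(y,\theta)$ and use $|\pd_\rho^k\varphi|\leq A_0\varphi$.
\end{proof}

For polar groups we need a version on a chamber.

\begin{lemma}\label{HardyChamber}
In the setting of Theorem \ref{THMpolar}(2), let $\alpha\in S$ and $a\geq0$. Then all $g\in W^{1,p}_\loc(C_r)$ satisfy
\[
\|\alpha^ag\|_{L^p(C_r,\delta)}\lesssim\|\alpha^{a+1}g\|_{L^p(C_r,\delta)}+\|\alpha^{a+1}\nabla g\|_{L^p(C_r,\delta)}\,.
\]
\end{lemma}

\begin{proof}
Fix $x_*\in C_r$ and put $x_t=(1-t)x+tx_*$ for $0\leq t\leq1/2$. The map $x\mapsto x_t$ sends the convex set $C_r$ into itself and has Jacobian comparable to $1$. Also, $\delta(x)\lesssim\delta(x_t)$ and $\alpha(x_t)\simeq\alpha(x)+t$. With $h=\alpha^{a+1}|\nabla g|$ we therefore have, for almost every $x$,
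\[
|\alpha^ag|(x)\lesssim|\alpha^{a+1}g|(x_{1/2})+\int_0^{1/2}\frac{h(x_t)}{\alpha(x_t)}\dd t\,.
\]
The norm of the first term is bounded by a multiple of $\|\alpha^{a+1}g\|_{L^p(C_r,\delta)}$. By H\"older's inequality, the $p$-th power of the integral is at most a multiple of
\[
\alpha(x)^{-1/2}\int_0^{1/2}h(x_t)^p\,\alpha(x_t)^{-1/2}\dd t\,.
\]
Integrate this against $\delta(x)\dd x$, substitute $z=x_t$ and use $\alpha(x)\geq\alpha(z)-t\alpha(x_*)>0$. The result is at most a multiple of
\[
\int_{C_r}h(z)^p\,\alpha(z)^{-1/2}\int_0^{\alpha(z)/\alpha(x_*)}\big(\alpha(z)-t\alpha(x_*)\big)^{-1/2}\dd t\;\delta(z)\dd z=\frac2{\alpha(x_*)}\|h\|_{L^p(C_r,\delta)}^p\,.\qedhere
\]
\end{proof}

\section{Proof of the main results}

All statements are trivial for $k=0$, so we keep $k\geq1$. The central estimate is the following.

\begin{lemma}\label{Main}
Let $A=A_1$, or let $A=A_0$ and assume \eqref{N}. Then
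\begin{equation}\label{global}
\|\nabla^k\varphi\|_{L^p(V)}\lesssim\|A\varphi\|_{L^p(V)}
\end{equation}
for all compactly supported invariant $\varphi\in W^{k,p}(V)$. If $G$ is connected and acts nontrivially, then also
\begin{equation}\label{local}
\|\nabla^k\varphi\|_{L^p(Q)}\lesssim\|A_1\varphi\|_{L^p(Q)}
\end{equation}
uniformly for all boxes $Q$ and all invariant $\varphi\in W^{k,p}(Q)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. We may assume that $G$ is connected. We may also assume that it acts nontrivially, since otherwise $\nu_x=V$.

\emph{Step 1: an estimate with a remainder.} If $x_0\notin V_0$, then $\dim\nu_{x_0}<\dim V$. By Lemma \ref{Slice}, the slice representation inherits \eqref{N}, so \eqref{global} holds for it. Let $\varphi$ be supported in the $\varepsilon$-neighbourhood of $Gx_0$ and let $\psi=\varphi(x_0+\cdot)$. Lemma \ref{Slice} gives
\[
\|\nabla^k\psi\|_{L^p}\lesssim\|A\psi\|_{L^p}\lesssim\|A\varphi\|_{L^p}+\varepsilon\|\nabla^k\psi\|_{L^p}+\|\varphi\|_{W^{k-1,p}}\,,
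\]
with constants independent of small $\varepsilon$. After absorbing the middle term we obtain
\[
\|\varphi\|_{W^{k,p}}\lesssim\|A\varphi\|_{L^p}+\|\varphi\|_{W^{k-1,p}}\,.
\]
An invariant partition of unity extends this to functions supported in a fixed compact invariant subset of $V\setminus V_0$. By Lemma \ref{Extension},
\begin{equation}\label{remainder}
\|\varphi\|_{W^{k,p}(Q_0)}\lesssim\|A\varphi\|_{L^p(Q_0)}+\|\varphi\|_{W^{k-1,p}(Q_0)}
\end{equation}
for all invariant $\varphi\in W^{k,p}(Q_0)$.

\emph{Step 2: removal of the remainder.} Define $I\subset\{0,\dots,k-1\}$ by
\[
I=\begin{cases}
\emptyset&\text{if }A=A_1\,,\\
\{i\mid i>k-c/p\}&\text{if }A=A_0\text{, in the nontransitive case,}\\
\{i\mid i\text{ odd}\}&\text{if }A=A_0\text{, in the transitive case,}
\end{cases}
\]
and put $B\varphi=A\varphi+\sum_{i\in I}|R_i\varphi|$. Let $\mathcal N$ be the space of invariant $\psi\in W^{k,p}(Q_0)$ with $B\psi=0$. By \eqref{Ri}, the components $\psi_{\gamma,i}$ with $i\in I$ of such a function vanish. All other components are polynomials. In the first two cases this is Lemma \ref{Kernel}, and in the third they are multiples of even powers of $\rho$. So $\mathcal N$ consists of polynomials of degree less than $k$.

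The standard compactness argument (Peetre's lemma) now shows that the distance from $\varphi$ to $\mathcal N$ in $W^{k,p}(Q_0)$ is at most a multiple of $\|B\varphi\|_{L^p(Q_0)}$. Indeed, otherwise there are invariant $\varphi_n$ whose norm and distance to $\mathcal N$ both equal $1$, with $B\varphi_n\to0$ in $L^p(Q_0)$. By Rellich's theorem and \eqref{remainder}, a subsequence is Cauchy in $W^{k,p}(Q_0)$. Its limit lies in $\mathcal N$, which is impossible.

Since $\nabla^k$ vanishes on $\mathcal N$, we obtain
\begin{equation}\label{box}
\|\nabla^k\varphi\|_{L^p(Q)}\lesssim\|B\varphi\|_{L^p(Q)}
\end{equation}
for $Q=Q_0$. Both sides transform in the same way under dilations and under translations along $V_0$. So \eqref{box} holds uniformly for all boxes. For $A=A_1$ this is \eqref{local}.

\emph{Step 3: summation.} Summing \eqref{box} over all boxes in the $\ell^p$ sense gives $\|\nabla^k\varphi\|_{L^p(V)}\lesssim\|B\varphi\|_{L^p(V)}$. In the transitive case, the origin is a wall point of codimension $c$, so \eqref{N} ensures that no odd $i<k$ equals $k-c/p$. Hence Lemma \ref{Hardy} applies to every $i\in I$, and \eqref{global} follows.
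\end{proof}

\begin{proof}[Proof of Theorem \ref{THMnorm}]
The inequalities ``$\gtrsim$'' follow from \eqref{dictionary}. For ``$\lesssim$'', let $A=A_1$, or let $A=A_0$ and assume \eqref{N}. The homogeneous estimate is \eqref{global}. Applying it to the extension from Lemma \ref{Extension} gives
\[
\|\varphi\|_{W^{k,p}(\BB^d_r)}\lesssim\|A\varphi\|_{L^p(\BB^d_r)}+\|\varphi\|_{W^{k-1,p}(\BB^d_r)}\,.
\]
The interpolation inequality for intermediate derivatives allows us to replace the last term by $\|\varphi\|_{L^p(\BB^d_r)}$. This proves the first part and the sufficiency of \eqref{N}.

For the necessity, let $p<\infty$ and let $x_0$ be a wall point of codimension $c$ such that $i=k-c/p$ is a positive odd integer. By scaling, $x_0\in\BB^d_r$. Suppose that one of the two equivalences holds without the terms $j\geq1$. Given a $G_{x_0}$-invariant $\psi\in C^\infty_{\mathrm c}(\nu_{x_0})$, apply that equivalence to the invariant function defined by $\varphi(x_0+z)=\psi(z/\lambda)$. The terms of lower order and the error terms in Lemma \ref{Slice} are smaller than the leading ones by a factor $O(\lambda)$. Letting $\lambda\to0$ we find
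\begin{equation}\label{model}
\|\nabla^k\psi\|_{L^p(\nu_{x_0})}\lesssim\|A_0\psi\|_{L^p(\nu_{x_0})}\,,
\end{equation}
with a constant independent of $\psi$.

Write the points of $\nu_{x_0}=V'\oplus U'$ as $(y,u)$ and let $\rho=|u|$. The group $G_{x_0}$ preserves this splitting, and $A_0\psi$ is the norm of the $k$-th derivative in the variables $(y,\rho)$. Choose a nonzero radial $\chi\in C^\infty_{\mathrm c}(V')$ and a nonzero $\eta\in C^\infty_{\mathrm c}((-2,-1))$. For $n\geq1$ put
\[
\psi_n(y,u)=\chi(y)\,\rho^i\,\eta(n^{-1}\log\rho)\,.
\]
On the support of $\psi_n$ we have $e^{-2n}\leq\rho\leq e^{-n}\leq1/n$. As $\pd_\rho^k\rho^i=0$, it follows that $A_0\psi_n\lesssim n^{-1}\rho^{i-k}$ there. On the other hand, $|u|^i$ is not a polynomial on the connected set $U'\setminus\{0\}$, so $|\nabla_u^k\rho^i|=\kappa\rho^{i-k}$ with $\kappa>0$. Therefore
\[
|\nabla^k\psi_n|\geq\big(\kappa\,|\chi(y)\eta(n^{-1}\log\rho)|-O(n^{-1})\big)\rho^{i-k}\,.
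\]
Since $\rho^{(i-k)p}\rho^{c-1}=\rho^{-1}$, we obtain $\|\nabla^k\psi_n\|_{L^p}\gtrsim n^{1/p}$ for large $n$, whereas $\|A_0\psi_n\|_{L^p}\lesssim n^{1/p-1}$. This contradicts \eqref{model}.
\end{proof}

Theorem \ref{THMspace} requires a regularity statement in addition to these estimates. We formulate it with a small perturbation, so that it passes to slices.

\begin{lemma}\label{Regularity}
There is $\varepsilon=\varepsilon(G,V,k,p)>0$ with the following property. Let $\Omega\subset V$ be open and invariant, and let $\varphi\in W^{k-1,p}_\loc(\Omega)\cap W^{k,p}_\loc(\Omega\cap\cR)$ be invariant. If
\[
A_1\varphi\leq\varepsilon|\nabla^k\varphi|+g\quad\text{almost everywhere on }\Omega\cap\cR
\]
for some invariant $g\in L^p_\loc(\Omega)$, then $\varphi\in W^{k,p}_\loc(\Omega)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and may again assume that $G$ is connected and acts nontrivially. Choose $\varepsilon$ strictly smaller than the constants of the finitely many slice representations at points outside $V_0$. For $x_0\in\Omega\setminus V_0$, Lemma \ref{Slice} shows that $\psi=\varphi(x_0+\cdot)$ satisfies
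\[
A_1\psi\leq\big(\varepsilon+O(|z|)\big)|\nabla^k\psi|+g'
\]
near the origin, with an invariant $g'\in L^p$. The induction hypothesis applies on a small ball in the slice. Hence $\varphi\in W^{k,p}_\loc(\Omega\setminus V_0)$.

In particular, $\|\nabla^k\varphi\|_{L^p(Q)}$ is finite for every box with $\overline Q\subset\Omega$. If $\varepsilon$ is also small compared with the constant in \eqref{local}, absorption gives $\|\nabla^k\varphi\|_{L^p(Q)}\lesssim\|g\|_{L^p(Q)}$ uniformly for these boxes. Summation shows that $\nabla^k\varphi$ is in $L^p$ near each point of $\Omega\cap V_0$. Since $V_0$ has codimension at least two, almost every line in a given coordinate direction misses it. The characterization of Sobolev functions by absolute continuity on lines now yields $\varphi\in W^{k,p}_\loc(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMspace}]
The map is injective, and it is bounded by \eqref{dictionary}. Conversely, let $f\in\mathcal W^{k,p}(X_r)$ and let $\varphi$ be the invariant function with profile $f$. By induction on $k$, we have $\varphi\in W^{k-1,p}(\BB^d_r)$ with norm bounded by a multiple of $\|f\|_{\mathcal W^{k,p}(X_r)}$. Lemma \ref{Regularity} with $g=A_1\varphi$ shows that $\varphi\in W^{k,p}_\loc(\BB^d_r)$. Theorem \ref{THMnorm} and scaling give
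\[
\|\nabla^k\varphi\|_{L^p(\BB^d_s)}\lesssim s^{-k}\|\varphi\|_{L^p(\BB^d_s)}+\|A_1\varphi\|_{L^p(\BB^d_s)}
\]
uniformly for $0<s<r$. Letting $s\to r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMpolar}]
(1) By local approximation, we may assume that $f$ is smooth on $C$.

``$\gtrsim$'': Let $\alpha\in S$ and use coordinates $(y,\rho)$ on $\Sigma$, with $y\in\ker\alpha$ and $\rho=\alpha(x)$. Take a point on this mirror and on no other. By (P2) and (P3), its slice is $\ker\alpha\oplus U'\supset\Sigma$, and $\varphi$ is radial in $U'$ there. For a unit vector $e\in U'$ orthogonal to $\Sigma$, for $x\in C$ and small $s$, we thus have $\varphi(x+se)=f(y,\sqrt{\rho^2+s^2})$. Therefore
\[
\pd_e^{2j}\varphi=\frac{(2j)!}{2^jj!}\,D_\alpha^jf\qquad\text{on }C\,.
\]
So every term of $N_kf$ is bounded by a multiple of $|\nabla^k\varphi|$.

``$\lesssim$'': We use induction on the dimension, for all $k$ at once. The claim is obvious for a trivial action. Otherwise, after a translation along $V_0$ and a dilation, $x$ lies in the compact set $\{x_0\in\overline C\cap U\mid|x_0|=1\}$. The slices at its points have smaller dimension. By (P3), Lemma \ref{Slice}, the induction hypothesis and a finite covering,
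\begin{equation}\label{allorders}
|\nabla^k\varphi(x)|\lesssim\sum_{n\leq k}N_nf(x)\,.
\end{equation}
It remains to remove the terms with $n<k$.

Let $P$ be the Taylor polynomial of $f$ at $x$ of degree $k-1$, let $N=N_kf(x)$, and fix a $\Gamma$-invariant norm on the polynomials of degree less than $k$. For $n\leq k$ the operator $\nabla^{n-2j}D_\alpha^j$ has order $n-j$. So it takes the same value at $x$ on $f$ and on $P$, unless $n=k$ and $j=0$.

Fix $\alpha\in S$, let $s_\alpha$ be the reflection in $\ker\alpha$, and centre the coordinates $(y,\rho)$ at the projection of $x$ onto $\ker\alpha$. Then $x=(0,\rho_0)$ with $0<\rho_0\leq1$. By Lemma \ref{Odd}, the coefficients of the odd part of $P$ satisfy $|a_{\gamma,i}|\lesssim\rho_0^{k-|\gamma|-i}N$. In particular,
\begin{equation}\label{almost}
\|P-P\circ s_\alpha\|\lesssim N\,.
\end{equation}
For $n<k$, the odd part of $P$ contributes at most a multiple of $\rho_0^{k-n}N\leq N$ to $|\nabla^{n-2j}D_\alpha^jP(x)|$. The even part contributes at most a multiple of $\|P\|$, because $D_\alpha$ maps even polynomials to even polynomials. Hence \eqref{allorders} implies
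\begin{equation}\label{PN}
|\nabla^k\varphi(x)|\lesssim\|P\|+N\,.
\end{equation}
Let $\overline P$ be the average of $P$ over $\Gamma$. The $s_\alpha$ generate $\Gamma$, so \eqref{almost} gives $\|P-\overline P\|\lesssim N$. By (P4), $\overline P$ extends to a $G$-invariant polynomial of degree less than $k$. Subtracting this extension from $\varphi$ replaces $P$ by $P-\overline P$. It changes neither $\nabla^k\varphi$ nor $N$, since $D_\alpha^j\overline P$ is a polynomial of degree less than $k-2j$. Now \eqref{PN} yields $|\nabla^k\varphi(x)|\lesssim N$.

(2) By the first part and Theorem \ref{THMspace}, $\varphi\in W^{k,p}(\BB^d_r)$ if and only if $f\in W^{k,p}_\loc(C_r)$ and $\sum_{n\leq k}\|N_nf\|_{L^p(C_r,\delta)}$ is finite. In that case this sum is equivalent to the Sobolev norm. We compare it with the sum in the statement, one wall at a time, adapting the use of Hardy's inequality in \cite{O}. From $\pd_\alpha=\alpha D_\alpha$ we get by induction
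\begin{equation}\label{triangular}
\pd_\alpha^mD_\alpha^j=\sum_{0\leq2i\leq m}b_{m,i}\,\alpha^{m-2i}D_\alpha^{j+m-i}\,,\qquad b_{m,0}=1\,.
\end{equation}
For fixed $m+2j$ this system is triangular. So $\alpha^jD_\alpha^j$ is a linear combination of the operators $\pd_\alpha^{j-2i}D_\alpha^i$, and
\begin{equation}\label{easy}
|\alpha^jD_\alpha^j\nabla_\alpha^lf|\lesssim N_{j+l}f\,.
\end{equation}

Conversely, put $T(a,j,l)=\|\alpha^aD_\alpha^j\nabla_\alpha^lf\|_{L^p(C_r,\delta)}$. By \eqref{triangular}, the terms of $N_nf$ with $n\leq k$ are controlled by those $T(a,j,l)$ for which
\[
0\leq a\leq j\qquad\text{and}\qquad2j+l-a\leq k\,.
\]
If $a<j$, then $j+l<k$, and Lemma \ref{HardyChamber} gives
\[
T(a,j,l)\lesssim T(a+1,j,l)+T(a+2,j+1,l)+T(a+1,j,l+1)\,.
\]
The new triples obey the same constraints, and $j-a$ has decreased by one. After finitely many steps only terms with $a=j$ and $j+l\leq k$ remain. This proves the assertion on balls.

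Finally, let $\varphi\in C^\infty_{\mathrm c}(\RR^d)$ be invariant. The lower bound for $\|\nabla^k\varphi\|_{L^p}$ follows from \eqref{easy}. Rescaling the estimate on the unit ball gives
\[
\|\nabla^k\varphi\|_{L^p(\BB^d_r)}\lesssim\sum_{\alpha\in S}\ \sum_{j+l\leq k}r^{j+l-k}\|\alpha^jD_\alpha^j\nabla_\alpha^lf\|_{L^p(C,\delta)}
\]
uniformly in $r$. All norms on the right are finite by \eqref{easy} and the first part, and we let $r\to\infty$.
\end{proof}

\end{document}
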